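\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dimlog}{\dim_{\log}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
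\newtheorem{claim}{Claim}
\newtheorem*{kt}{Khintchine's Theorem}
\newtheorem*{ct}{Cassels' Doubly Metric Theorem}
\newtheorem*{rt}{Ram\'irez's Counterexamples}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title[Counterexamples and exceptional parameters]{Counterexamples and the exact size of exceptional sets for inhomogeneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ram\'irez showed that, for any real sequence $\{y_i\}$, one non-monotonic function $\psi$ can violate the inhomogeneous Khintchine Theorem at every parameter $y_i$. We determine how many further parameters such a function can cover. Their logarithmic Hausdorff dimension can always be made at least $2(e+1)\log(e+1)-2e=4.3295\ldots$, and this is best possible as soon as one $y_i$ is irrational and not Liouville. When no parameter is prescribed, we give a necessary and sufficient condition on a dimension function $h$ for the exceptional parameters of some $\psi$ to have positive Hausdorff $h$-measure. The threshold is at $h(r)=\exp(-(\log\log 1/r)^2)$.
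\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and results}

Fix an approximating function $\psi:\mathbb N\to[0,\infty)$ and a real number $y$, the inhomogeneous parameter. Metric Diophantine approximation asks for the Lebesgue measure of
\[
W(\psi,y)=\{x\in[0,1):\norm{qx+y}<\psi(q)\text{ for infinitely many }q\},
\]
where $\norm{\cdot}$ is distance to $\ZZ$. This set is null if $\sum_q\psi(q)$ converges. Otherwise we call $\psi$ \emph{divergent}. Divergence does not force full measure, and our aim is to find out at how many parameters a single divergent function can fail.

\subsection{Homogeneous theory}

The starting point is the case $y=0$.

\begin{kt}[\cite{Khi}]
If $\psi$ is divergent and non-increasing, then $|W(\psi,0)|=1$.
\end{kt}

Duffin and Schaeffer \cite{DS} showed that monotonicity is needed, using a function supported on the divisors of integers with many prime factors. They conjectured that, for general $\psi$, the divergence of $\sum\varphi(q)\psi(q)/q$ gives full measure, even with reduced fractions. This was proved by Koukoulopoulos and Maynard \cite{KM}.

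\subsection{Inhomogeneous theory}

Define the sets of null and of exceptional parameters,
\[
\cN(\psi)=\{y:|W(\psi,y)|=0\}\ \subset\ \cE(\psi)=\{y:|W(\psi,y)|<1\}.
\]
Sz\"usz \cite{Szu} proved that $\cE(\psi)$ is empty if $\psi$ is divergent and non-increasing. Without monotonicity, there is one basic result in each direction.

\begin{ct}[{\cite[Chapter VII]{Cas}}]
If $\psi$ is divergent, then $\cE(\psi)$ has Lebesgue measure zero.
\end{ct}

\begin{rt}[{\cite[Theorems 1 and 3]{Ram}}]
Every real sequence lies in $\cN(\psi)$ for some divergent $\psi$. There is also a divergent $\psi$ with $\cN(\psi)$ uncountable.
\end{rt}

Hesseling and Ram\'irez \cite{HR} showed that one can in addition prescribe full measure at countably many parameters outside the rational span of $1$ and the sequence. This had been conditional in \cite{Ram}. Chow, Hauke, Pollington and Ram\'irez \cite{CHPR} found counterexamples that are monotonic on their support and work for uncountably many Liouville parameters. On the positive side, Yu \cite{Yu} obtained full measure for non-Liouville irrational $y$ when $\psi$ is divergent and $\psi(q)\ll q^{-1}(\log\log q)^{-2}$. The stronger hypothesis $\sum\varphi(q)\psi(q)/q=\infty$ gives full measure for rational $y$ \cite{BHV} and, by a recent preprint \cite{OAI}, for all $y$, although the version with coprime numerators is false \cite{HL}.

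These works leave the possible size of $\cN(\psi)$ and $\cE(\psi)$ anywhere between ``uncountable'' and ``Lebesgue null.'' We close this gap.

A \emph{dimension function} is a positive, continuous, non-decreasing function $h(r)$, defined for small $r>0$, with $h(0+)=0$ and $h(r)/r$ non-increasing. Let $\cH^h$ be its Hausdorff measure. With $h_s(r)=(\log 1/r)^{-s}$, the \emph{logarithmic dimension} of a set $Y$ is
\[
\dimlog Y=\inf\{s>0:\cH^{h_s}(Y)=0\}.
\]
Put
\[
F(\lambda)=(\lambda+1)\log(\lambda+1)-\lambda\log\lambda,\qquad \kappa=2F(e)=4.3295\ldots.
\]
Our first theorem contains both of Ram\'irez's counterexamples.

\begin{theorem}\label{thm:seq}
For every real sequence $\{y_i\}$ there is a divergent $\psi$ such that $\{y_i\}\subset\cN(\psi)$ and $\dimlog(\cN(\psi)\cap I)\ge\kappa$ for every non-empty open interval $I$.
\end{theorem}

The constant is optimal whenever the sequence contains a number such as $\sqrt2$.

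\begin{theorem}\label{thm:sharp}
If $\psi$ is divergent and $\cE(\psi)$ contains an irrational number that is not Liouville, then $\dimlog\cE(\psi)\le\kappa$.
\end{theorem}

If no parameter is prescribed, much larger sets occur, and there is an exact criterion. Write $\Lambda(r)=\log\log(1/r)$.

\begin{theorem}\label{thm:gauge}
Let $h$ be a dimension function, and consider the condition
\begin{equation}\label{eq:crit}
\limsup_{r\to0}\frac{\log h(r)+\Lambda(r)^2}{\Lambda(r)^{3/2}}=+\infty.
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{eq:crit} holds, there is a divergent $\psi$ with $\cH^h(\cN(\psi)\cap I)=\infty$ for every non-empty open interval $I$.
\item[(b)] If \eqref{eq:crit} fails, then $\cH^h(\cE(\psi))=0$ for every divergent $\psi$.
\end{itemize}
\end{theorem}

\begin{remark*}
For $h=\exp(-s\Lambda^2)$, case (a) is $s<1$ and case (b) is $s\ge1$. In particular $\cE(\psi)$ always has Hausdorff dimension zero, while $\dimlog\cN(\psi)$ can be infinite. In the latter case Theorem~\ref{thm:sharp} forces full measure at \emph{every} non-Liouville irrational parameter. We do not determine $\cH^{h_\kappa}(\cE(\psi))$ in Theorem~\ref{thm:sharp}.
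\end{remark*}

The counterexamples use denominators $P/v$, as in \cite{DS,Ram}, and parameters close to rationals, as in \cite{CHPR}. The new point is that one block of denominators handles all rationals $A/Q$ with $Q$ well below the number of allowed $v$ that divide a typical multiple of an allowed $v$. Prescribing a non-Liouville parameter limits $v$ to about $e\log\log v$ prime factors, which explains $\kappa$.

The upper bounds use second moments. We trim numerators $m$ according to $\gcd(Qm-A,q)$, a device going back to Schmidt \cite{Sch}; see also \cite{CT,BHV}. Overlaps are controlled by an inequality proved one prime at a time. That strategy, with exponents slightly off $1/2$, comes from \cite{KM} and from Green and Walker \cite{GW}. We organize it as a product inequality in the manner of Bonami \cite{Bon}.

As usual, $\tau$ and $\omega$ count divisors and distinct prime factors, and $\be(\theta)=\exp(2\pi i\theta)$. The height of a positive reduced fraction is $\hgt(b/a)=ab$. Beyond textbook tools, we use two published estimates. By Bondarenko and Seip \cite{BS}, any $M$ distinct positive integers satisfy $\sum_{i,j}\gcd(n_i,n_j)/\sqrt{n_in_j}\le M\exp(O(\sqrt{\log 2M}))$. So a set $\cQ$ of $M$ integers in $[X,2X)$ satisfies
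\begin{equation}\label{eq:BS}
\sum_{Q,Q'\in\cQ}\frac1{\lcm(Q,Q')}\le\frac MX\exp\bigl(O(\sqrt{\log 2M})\bigr).
\end{equation}
By Shiu's theorem \cite{Shi}, for fixed $0<\vartheta<1$, $\gcd(a,R)=1$ and $Y\ge 2R^2$,
\begin{equation}\label{eq:shiu}
\sum_{b\le Y,\ b\equiv a\ (R)}\vartheta^{\omega(b)}\ll\frac{Y(\log Y)^{\vartheta-1}}{\varphi(R)}.
\end{equation}

\section{Proofs of Theorems \ref{thm:seq} and \ref{thm:gauge}(a): Counterexamples}

A \emph{block} is a finitely supported approximating function $\psi_0$ with $\sum\psi_0(q)=1$. Given a block, let $U(y)$ be the set of $x\in[0,1)$ with $\norm{qx+y}<\psi_0(q)$ for some $q$. Let $\cM(X,r)$ be the set of reals at distance at most $r$ from a rational with denominator at most $X$.

\begin{lemma}\label{lem:block}
Let $\emptyset\ne\cV'\subset\cV$ be sets of divisors of $P$, with sums of reciprocals $\sigma'$ and $\sigma$, and let $V=\max\cV$. Suppose that, for each $v\in\cV$, at most a proportion $\delta_0$ of the multiples of $v$ have fewer than $Z$ divisors in $\cV$. Define a block by $\psi_0(P/v)=1/(\sigma'v)$ for $v\in\cV'$. If $\gcd(Q,P)=1$ and $|y-A/Q|\le V^{-2}$, then
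\[
|U(y)|\le\frac{4\sigma}{\sigma'}\Bigl(\delta_0+\frac QZ\Bigr).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $V^{-2}\le1/(\sigma'v)$. So every $x\in U(y)$ is within $2/(\sigma'P)$ of a point $n/(QP)$, where $n=v(Qm-A)$ with $v\in\cV$ and $m\in\ZZ$. Let $\tau_\cV(n)$ be the number of divisors of $n$ in $\cV$. It depends only on $n\bmod P$. Since $n\equiv-Av\pmod Q$, each class modulo $P$ accounts for at most $\min(Q,\tau_\cV(n))$ classes modulo $QP$. Hence
\[
|U(y)|\le\frac4{\sigma'P}\sum_{n\bmod P}\min(Q,\tau_\cV(n))
=\frac4{\sigma'P}\sum_{v\in\cV}\sum_{\substack{n\bmod P\\ v\mid n}}\min\Bigl(\frac Q{\tau_\cV(n)},1\Bigr).
\]
The inner sum is at most $(P/v)(\delta_0+Q/Z)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\delta>0$.
\begin{itemize}
\item[(a)] Fix $y_1,\dots,y_j$ and $0<s<\kappa$. For all small $r$ there is a block with $|U(y)|\le\delta$ for every $y\in\{y_1,\dots,y_j\}\cup\cM(X,r)$, where $X=(\log1/r)^{s/2}$.
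\item[(b)] There is $B=B(\delta)$ such that for all small $r$ there is a block with $|U(y)|\le\delta$ for every $y\in\cM(X,r)$, where $X=\exp(\frac12\Lambda(r)^2-B\Lambda(r)^{3/2})$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $L=\lfloor\Lambda(r)-2\log\Lambda(r)\rfloor$. For integers $3\log L\le t<L$, let $\Pi_t$ be the set of primes with $t<\log\log p\le t+1$, and let $P$ be the product of all these primes. They exceed $\exp(L^3)$, so $P$ is coprime to every $Q\le X$. Mertens' theorem gives $\sum_{p\in\Pi_t}1/p=1+O(L^{-3})$. Both sets $\cV$ below satisfy $\log V\le6Le^L$, and hence $r\le V^{-2}$.

Fix $v\in\cV$ and let $n$ be a uniformly random multiple of $v$ modulo $P$. Let $\xi_t$ count the primes of $\Pi_t$ that divide $n$ but not $v$. The $\xi_t$ are independent. Each is a sum of independent Bernoulli variables, with mean $1+O(L^{-3})$ and variance at most $2$.

(a) Fix $1<\lambda<e$ with $2F(\lambda)>s$. Let $\cV$ consist of the divisors of $P$ with exactly $k=\lfloor\lambda L\rfloor$ prime factors. Then
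\[
\sigma\ge\frac{(L-O(\log L))^k}{k!}=\exp\bigl((\lambda-\lambda\log\lambda+o(1))L\bigr)\to\infty.
\]
With probability $1-o(1)$ we have $\xi=\sum\xi_t\ge L-L^{2/3}$, and $\tau_\cV(n)=\binom{k+\xi}{k}$. So we may take $\delta_0=o(1)$ and $Z=\exp((F(\lambda)-o(1))L)$. Then $X/Z\to0$.

Let $J=\lceil2/\delta\rceil$. By the pigeonhole principle there is $\cV'\subset\cV$ with $\sigma'\ge J^{-j}\sigma$ such that, for each $i\le j$, the points $vy_i$ with $v\in\cV'$ lie in one arc of length $1/J$ modulo $1$. Lemma~\ref{lem:block} gives $|U(y)|=o(1)$ uniformly on $\cM(X,r)$. If $x\in U(y_i)$, then $\norm{Px+vy_i}<1/\sigma'$ for some $v\in\cV'$. Thus $|U(y_i)|\le1/J+2/\sigma'\le\delta$ for small $r$.

(b) Let $\cV'=\cV$ consist of the divisors of $P$ with exactly $k_t=\lceil e^{L-t}\rceil$ prime factors in each $\Pi_t$. Then
\[
\log\tau_\cV(n)=\sum_t\log\binom{k_t+\xi_t}{\xi_t}\ge\sum_t(L-t)\xi_t-\sum_t\xi_t^2.
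\]
The first sum on the right has mean $L^2/2+O(L\log L)$ and variance at most $L^3$. The second has mean $O(L)$. For $B\ge4$, the inequalities of Chebyshev and Markov allow
\[
Z=\exp\bigl(L^2/2-(B-1)L^{3/2}\bigr),\qquad\delta_0=(B-3)^{-2}+o(1).
\]
Again $X/Z\to0$. Take $B$ large and apply Lemma~\ref{lem:block}.
\end{proof}

\begin{lemma}\label{lem:cantor}
Suppose that $r_j\le\frac12\min(r_{j-1},X_j^{-2})$, and that every interval of length $r_{j-1}/2$ contains at least $r_{j-1}X_j^2/10$ rationals with denominator at most $X_j$. If $h$ is a dimension function with $r_{j-1}X_j^2h(r_j)\to\infty$, then $\liminf_j\cM(X_j,r_j)$ has infinite $\cH^h$-measure in every non-empty open interval $I$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Start with a closed interval of length $r_{j_0}$ in $I$, and give it mass $1$. In each interval of stage $j-1$, take the intervals $[A/Q,A/Q+r_j]$ with $Q\le X_j$ and $A/Q$ in its left half. They are disjoint, because these rationals are $X_j^{-2}$-separated. Divide the mass equally among them. The largest mass $m_j$ at stage $j$ satisfies
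\[
m_j\le\frac{10m_{j-1}}{r_{j-1}X_j^2}=o(h(r_j)).
\]
An interval of length $r\in[r_j,r_{j-1})$ therefore has mass at most
\[
(rX_j^2+2)m_j\le10m_{j-1}\frac r{r_{j-1}}+2m_j=o(h(r)),
\]
by the monotonicity of $h(r)/r$ and of $h(r)$. The mass distribution principle finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:seq} and \ref{thm:gauge}(a)}]
At stage $j$, take a block from Lemma~\ref{lem:blocks} with $\delta=2^{-j}$ and parameters $X_j,r_j$. Farey fractions are equidistributed, and there are about $3X^2/\pi^2$ of order $X$ in $[0,1)$. So the first two hypotheses of Lemma~\ref{lem:cantor} hold when $r_j$ is small enough.

Multiplying all the denominators of a block by one integer does not change $|U(y)|$. We may thus make the supports disjoint. The sum $\psi$ of the blocks is divergent, and $\cN(\psi)\supset\liminf_j\cM(X_j,r_j)$ by the Borel--Cantelli Lemma.

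For Theorem~\ref{thm:seq}, use Lemma~\ref{lem:blocks}(a) with $y_1,\dots,y_j$ and exponent $\kappa-1/j$, and require $r_{j-1}(\log1/r_j)^{1/j}\ge j$. Then every $y_i$ is in $\cN(\psi)$, and Lemma~\ref{lem:cantor} applies to $h_s$ for every $s<\kappa$. For Theorem~\ref{thm:gauge}(a), use Lemma~\ref{lem:blocks}(b). By \eqref{eq:crit} there are arbitrarily small $r_j$ with $r_{j-1}X_j^2h(r_j)\ge j$.
\end{proof}

\section{An inequality for ratios}

Fix $s,t\ge1$. Say that a kernel $\Theta\ge0$ on an abelian group \emph{has bound} $C$ if
\[
\sum_{i,j}f(i)f'(j)w(j-i)\Theta(i,j)\le C\norm f_s\norm{f'}_s\norm w_t
\]
for all finitely supported $f,f',w\ge0$. The norms are taken with counting measure.

\begin{lemma}\label{lem:tensor}
If $\Theta_1,\Theta_2$ have bounds $C_1,C_2$, then $\Theta_1\otimes\Theta_2$ has bound $C_1C_2$ on the product group.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Fix the first coordinates and apply the bound for $\Theta_2$. Then apply the bound for $\Theta_1$ to the functions $\norm{f(i,\cdot)}_s$, $\norm{f'(j,\cdot)}_s$ and $\norm{w(n,\cdot)}_t$.
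\end{proof}

\begin{proposition}\label{prop:ratio}
Let $1/s=1/2+\eps$ and $1/t=1/2-\eps-\eta$. On the multiplicative group $\QQ_{>0}$, consider the kernel
\[
\Theta(q,q')=\prod_{p^n\parallel\hgt(q'/q),\ n\ge1}\frac{\lambda_p}{n^2}.
\]
\begin{itemize}
\item[(a)] If $0<\eps\le1/10$, $\eta=0$ and $\lambda_p=\eps/28$, then $\Theta$ has bound $1$.
\item[(b)] Let $K$ be large, $\eps=1/K$ and $\eta=1/\log K$. Let $\lambda_p=c_0p^{-\eta}(\eps\eta\log p)^{1/2}$ for $p\le2^K$, where $c_0>0$ is a small absolute constant, and $\lambda_p=0$ otherwise. Then $\Theta$ has bound $O(K)$.
\end{itemize}
\end{proposition}

\begin{proof}[\textbf{Proof}]
By Lemma~\ref{lem:tensor} it suffices to treat one prime. After normalizing, we must estimate
\[
\Sigma=\rho_0\gamma_0^{1/t}+\sum_{n\ne0}\frac{\lambda_p}{n^2}\rho_n\gamma_n^{1/t},\qquad \rho_n=\sum_i(\alpha_i\beta_{i+n})^{1/2+\eps},
\]
where $\alpha,\beta,\gamma$ are probability vectors on $\ZZ$. Let $1-z=\max_i\sqrt{\alpha_i\beta_i}$, attained at $i_0$, and let $\theta=1-\gamma_0$. Since $\sum_i\sqrt{\alpha_i\beta_i}\le1$,
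\[
\rho_0\le(1-z)^{2\eps}\le1-2\eps z\qquad\text{and}\qquad\rho_0\le1-z+z^{1+2\eps}.
\]
Both $\alpha_{i_0}$ and $\beta_{i_0}$ are at least $1-2z$. For $n\ne0$, separating the term $i=i_0$ and using Cauchy--Schwarz gives $\sum_i\sqrt{\alpha_i\beta_{i+n}}\le2\sqrt{2z}$. Hence $\rho_n\le(8z)^{1/2+\eps}\le4z^{1/2+\eps}$. Also $\gamma_0^{1/t}\le1-\theta/4$. Therefore
\[
\Sigma\le1-\frac m4+14\lambda_pz^{1/2+\eps}m^{1/t},\qquad m=\max\{\theta,\ 2\eps z,\ z(1-z^{2\eps})\}.
\]
In case (a), the inequality $z\le m/(2\eps)$ gives $\Sigma\le1$.

In case (b) we have $\Sigma\le1$ if $p>2^K$, so let $p\le2^K$. If $z\le p^{-1/2}$, then $1-z^{2\eps}\ge\frac12\eps\log p$. Thus $z\le2m/(\eps\log p)$, and
\[
\lambda_pz^{1/2+\eps}m^{1/t}\ll c_0(\eps\log p)^{-\eps}p^{-\eta}m^{1-\eta}\ll c_0(m+1/p).
\]
If $z>p^{-1/2}$, then $\lambda_p\le c_0\eps^{1/2}p^{-\eta/2}\le c_0\eps^{1/2}z^\eta$. Using $z\le m/\eps$ and $\eps^{-\eta}=e$, we get
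\[
\lambda_pz^{1/2+\eps}m^{1/t}\le c_0\eps^{-\eps-\eta}m\ll c_0m.
\]
So $\Sigma\le1+1/p$ if $c_0$ is small. Finally $\prod_{p\le2^K}(1+1/p)\ll K$.
\end{proof}

\section{Overlap estimates}

Let $\psi$ be divergent. If $\psi\not\to0$, then $\cE(\psi)$ is empty, because $(q_nx)$ is equidistributed for almost every $x$ whenever the integers $q_n$ are distinct. So assume $\psi\to0$.

A \emph{family} is a sequence $(\cA_k)_{k\ge4}$ of disjoint sets of positive integers such that $\psi\ge2^{-k}$ on $\cA_k$ and $\mu_k:=2^{-k}\#\cA_k\le1$. We call $k$ the \emph{level}. The family is \emph{divergent} if $M_N:=\sum_{k\le N}\mu_k\to\infty$. To obtain a divergent family, take $\{q:2^{-k}\le\psi(q)<2^{1-k}\}$ and cut it down to $2^k$ elements if it is larger.

For distinct $q\in\cA_k$ and $q'\in\cA_l$ with $l\le k$, we always write
\[
g=\gcd(q,q'),\qquad a=q/g,\qquad b=q'/g,\qquad D=\max(a2^{-l},b2^{-k}).
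\]
A \emph{triple} is $(k,l,d)$ with $3\le d\le l\le k$. Given a triple, let $\cP$ be the set of pairs $(q,q')$ with $2^{-d-1}<D\le2^{-d}$, and let $H=2^{k-d}$. For a function $w$ on $\{(a,b):a\le2^{l-d},\ b\le H,\ a\ne b\}$, put
\[
S(w)=2^{d-k-l}\sum_{(q,q')\in\cP}w(a,b),\qquad
\av w_t=\Bigl(2^{2d-k-l}\sum_{a,b}|w(a,b)|^t\Bigr)^{1/t}.
\]
If $w$ depends only on $\nu=b-a$, then $\av w_t^t\le H^{-1}\sum_{0<|\nu|\le H}|w(\nu)|^t$. Let $B_y$ be the indicator function of $\norm{(b-a)y}<2^{1-d}$, and let $\widehat S(\theta)=S(\be((b-a)\theta))$.

We record three estimates. For fixed $\eps$, the kernel in Proposition~\ref{prop:ratio}(a) is at least $\tau(ab)^{-O_\eps(1)}$. Apply that proposition to the indicator functions of $\cA_k$ and $\cA_l$. For $w\ge0$ it gives $S(w)\le2^{2\eps d}\av{\tau(ab)^{O_\eps(1)}w}_t$, where $t\le5/2$. By H\"older's inequality and the moment bounds for $\tau$,
\begin{equation}\label{eq:basic}
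S(w)\le k^{C(\eps)}2^{2\eps d}\av w_4\qquad(0<\eps\le1/10).
\end{equation}
Majorizing $B_y$ by a multiple of the Fej\'er kernel of order $2^{d-2}$ gives
\begin{equation}\label{eq:fejer}
S(B_y)\ll2^{-k-l}\#\cP+2^{-d}\sum_{1\le j\le2^d}|\widehat S(jy)|.
\end{equation}
The terms $2^{-k-l}\#\cP$ sum to at most $M_N^2$ over the triples with $k\le N$. Lastly, if the points $\theta_i$ are $1/H$-separated modulo $1$, the large sieve gives
\begin{equation}\label{eq:sieve}
\av[\Big]{\sum_i\xi_i\be((b-a)\theta_i)}_2^2\le4\sum_i|\xi_i|^2.
\end{equation}

Call a triple \emph{near} if $2^d\le k^{C_1}$, where $C_1=200(C(1/100)+5)$, and \emph{far} otherwise.

\begin{lemma}\label{lem:bohr}
Let $\beta$ be the proportion of integers $1\le\nu\le H$ with $\norm{\nu y}<2^{1-d}$.
\begin{itemize}
\item[(a)] If $\beta>12\cdot2^{-d}$, there is a reduced fraction $A/Q$ with $Q\le1/\beta$ and $|y-A/Q|\le2^{1-k}/\beta$, such that every integer solution $(\nu,j)$ of $|\nu|\le H$, $|\nu y-j|<2^{1-d}$ is a multiple of $(Q,A)$.
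\item[(b)] If the triple is far and $S(B_y)>k^{-4}$, then \textup{(a)} applies, with $Q\le2^{l/10}$ and $|y-A/Q|\le2^{-k/2}$. For non-Liouville irrational $y$ there are only finitely many such triples.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) There are at least $2\beta H$ solutions, in a symmetric convex region of area $8H2^{-d}$. If they were not collinear, their convex hull would have area at least $2$. Pick's theorem would then bound their number by $24H2^{-d}$, a contradiction. So they are multiples of a primitive vector $(Q,A)$, and $\beta H\cdot(Q,A)$ is a solution. Both inequalities follow.

(b) If $\beta\le2^{-d/10}$, then \eqref{eq:basic} gives $S(B_y)\le2k^{C(1/100)}2^{-d/200}\le k^{-4}$. So $\beta>2^{-d/10}$, which gives the first assertion, since $d>1000$. If $y$ is irrational and not Liouville, it follows that $1/\beta\ge Q\ge2^{ck}$ for some $0<c<1$ and all large $k$. Now \eqref{eq:basic} with $\eps=c/16$ gives $S(B_y)\le k^{O(1)}2^{-ck/8}$, so $k$ is bounded.
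\end{proof}

For each $q$ in the family, suppose that we choose a reduced fraction $A/Q$ and \emph{keep} some integers $m$, according to the value of $\gcd(Qm-A,q)$. For $q\in\cA_k$, let $E_q\subset\mathbb R/\ZZ$ be the union of the intervals $\{x:|qx+y-m|<2^{-k}\}$ over the kept $m$.

If the intervals of $(q,m)$ and $(q',m')$ meet, then $j=bm-am'$ satisfies $|(b-a)y-j|<2D$. Each $j$ arises from $g$ pairs $(m,m')$ modulo $(q,q')$, and each intersection has length at most $2^{1-k-l}/(gD)$. Hence $|E_q\cap E_{q'}|\ll2^{-k-l}$ when $D>1/8$, while for each triple
\begin{equation}\label{eq:overlap}
\sum_{\cP}|E_q\cap E_{q'}|\le4S(B_y).
\end{equation}
The next lemma is an instance of the principle, due to Beresnevich, Hauke and Velani \cite{BHV}, that equidistribution can replace a zero-one law.

\begin{lemma}\label{lem:full}
Suppose that the family is divergent, and that for every $q$ a proportion at least $c>0$ of the integers is kept. If, for infinitely many $N$, the left sides of \eqref{eq:overlap} sum to $O(M_N^2)$ over the triples with $k\le N$, then $y\notin\cE(\psi)$.
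\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $f_N=\sum\mathbf 1_{E_q}/\sum|E_q|$, with both sums over levels at most $N$. Along the given $N$, these functions are bounded in $L^2$.

Let $q_1$ be the largest divisor of $q$ coprime to $Q$, and let $Qm_0\equiv A\pmod{q_1}$. Then
\begin{equation}\label{eq:gcd}
\gcd(Qm-A,q)=\gcd(m-m_0,q_1).
\end{equation}
So the kept integers form a union of level sets of $\gcd(m-m_0,q)$. A Ramanujan sum at frequency $j\ne0$ has modulus at most $|j|$. It follows that $|\widehat{\mathbf 1_{E_q}}(j)|\le|j|\tau(q)|E_q|/(cq)$. Since $\tau(q)/q\to0$, we get $\widehat{f_N}(j)\to0$, and so $f_N\to1$ weakly in $L^2$. For each $R$, the functions $f_N$ tend to $0$ uniformly on the set of points that lie in at most $R$ of the $E_q$. That set is therefore null.
\end{proof}

From now on $K$ is a large power of $2$ and $L=\log K$. A \emph{rule at scale $K$} declares certain divisors of each $q$ of level at most $K$ to be \emph{admissible for $q$}. We require that divisors of admissible divisors be admissible. We also require that $\gcd(m,q)$ be admissible for a proportion at least $c$ of the integers $m$, where $c>0$ is independent of $q$ and $K$.

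Let $\pi_Q(q,q')$ be the proportion, among integers $n$ coprime to $Q$, of those for which $a\gcd(n,g)$ is admissible for $q$ and $b\gcd(n,g)$ is admissible for $q'$. Put
\[
\Gamma_K(Q)=\sum_{\substack{(k,l,d)\\k\le K}}2^{d-k-l}\sum_{\substack{(q,q')\in\cP\\Q\mid b-a}}\pi_Q(q,q').
\]
Call $Q$ \emph{$K$-resonant} if $\Gamma_K(Q)>L^{-2}$. Such $Q$ are at most $2^K$. Let $R_K$ be their sum.

\begin{proposition}\label{prop:cover}
Fix a divergent family and a rule at each large scale $K$. Suppose that $\cY_K\subset\mathbb R/\ZZ$ is a union of $Y_K$ arcs of length $2^{-K/4}$, and that for $y\notin\cY_K$,
\begin{equation}\label{eq:near}
\sum S(B_y)\ll L^{-2}+\sum2^{-k-l}\#\cP,
\end{equation}
where both sums are over near triples with $K/2<k\le K$. If $h$ is a dimension function with $\sum_K(Y_K+R_K)h(2^{-K/4})<\infty$, then $\cH^h(\cE(\psi))=0$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
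Discarding an $\cH^h$-null set, we may assume that $y$ is irrational and that, for all large $K$, it lies neither in $\cY_K$ nor within $2^{-K/4}$ of a fraction with $K$-resonant denominator. We show that $y\notin\cE(\psi)$. We may delete finitely many levels.

For each level $k$ there is at most one reduced $A/Q$ with $Q\le2^{k/10}$ and $|y-A/Q|\le2^{-k/2}$. If there is none, keep every $m$. Otherwise let $K$ be the least power of $2$ with $|y-A/Q|\ge2^{-K/2}$. Then $K\ge k$ and $|y-A/Q|<2^{-K/4}$, so $Q$ is not $K$-resonant. Since $Q\le2^{K/10}$, each large $K$ arises from at most one fraction. Keep $m$ when $\gcd(Qm-A,q)$ is admissible at scale $K$. By \eqref{eq:gcd}, a proportion at least $c$ is kept.

We check the hypothesis of Lemma~\ref{lem:full} when $N$ is a power of $2$. Near triples are handled by \eqref{eq:near}, since $\sum_KL^{-2}<\infty$. Far triples with $S(B_y)\le k^{-4}$ contribute $O(1)$ in total.

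For any other triple, Lemma~\ref{lem:bohr} shows that levels $k$ and $l$ use the same $A/Q$, and hence the same $K$. It also shows that two intervals can meet only if $Q\mid b-a$ and $bm-am'=(b-a)A/Q$. This equation says that
\[
Qm-A=an,\qquad Qm'-A=bn
\]
for an integer $n$. Its $g$ solutions correspond to the values of $n$ modulo $Qg$ in one reduced class modulo $Q$. So both intervals are kept for a proportion $\pi_Q(q,q')$ of the solutions. The triples belonging to $A/Q$ thus contribute at most $4\Gamma_K(Q)\le4L^{-2}$, and this is summable over $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:gauge}(b): Counting resonant denominators}

Since \eqref{eq:crit} fails, there is $C\ge1$ with $h(r)\le\exp(-\Lambda(r)^2+C\Lambda(r)^{3/2})$ for small $r$. Fix a divergent family, and put $T=L^2/2-CL^{3/2}$.

Let $\Phi$ be the completely additive function with $\Phi(p)=\log(KL^2/\log p)$ for $p\le2^K$ and $\Phi(p)=0$ otherwise. Declare a divisor admissible if its value under $\Phi$ is at most $T$.

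\begin{claim}
This defines a rule at scale $K$.
\end{claim}

\begin{proof}[\textbf{Proof}]
Since $\Phi\ge0$, admissibility passes to divisors. For random $m$, the variable $\Phi(\gcd(m,q))$ is stochastically dominated by $\sum_{p\le2^K}\xi_p\Phi(p)$, where the $\xi_p$ are independent and $\Pr(\xi_p\ge j)=p^{-j}$. By Mertens' theorem, this sum has mean $L^2/2+O(L\log L)$ and variance asymptotic to $L^3/3$. The third absolute central moments of its terms add up to $O(L^4)$. By Lyapunov's central limit theorem, the probability that it is at most $T$ tends to a positive limit depending only on $C$.
\end{proof}

\begin{claim}\label{cl:R1}
$R_K\le\exp(2T+O(L))$.
\end{claim}

\begin{proof}[\textbf{Proof}]
Use the parameters of Proposition~\ref{prop:ratio}(b). For $p\le2^K$ we have
\[
e^{-\Phi(p)/2}=L^{-1/2}(\eps\eta\log p)^{1/2}\le1/L.
\]
Hence $\lambda_p/n^2\ge(p^{-\eta}e^{-\Phi(p)/2})^n$ for all $n\ge1$, when $K$ is large. If $\pi_Q(q,q')>0$, then $\Phi(a),\Phi(b)\le T$, and so $\Theta(q,q')\ge(ab)^{-\eta}e^{-T}$. For $w\ge0$ and $k\le K$, such pairs therefore contribute to $S(w)$ an amount
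\[
\ll 2^{d-k-l}\,Ke^T\,2^{(k+l)(1/2+\eps)}\,2^{(k+l-2d)(\eta+1/t)}\av w_t\ll Ke^T\av w_t.
\]

Let $\cQ$ be the set of resonant integers in $[X,2X)$, and suppose $M=\#\cQ\ge1$. Take $w(a,b)=\#\{Q\in\cQ:Q\mid b-a\}$. By \eqref{eq:BS},
\[
\av w_t^t\le M^{t-2}\av w_2^2\le2M^{t-1}G/X,\qquad G=\exp\bigl(O(\sqrt{\log2M})\bigr).
\]
There are at most $K^3$ triples, so
\[
ML^{-2}\le\sum_{Q\in\cQ}\Gamma_K(Q)\ll K^4e^T(M^{t-1}G/X)^{1/t}.
\]
As $t=2+O(1/L)$, this gives $MX\le G\exp(2T+O(L))$. In particular $\log M\ll L^2$, and so $G=\exp(O(L))$. Sum over the $O(K)$ dyadic values of $X$.
\end{proof}

\begin{claim}\label{cl:Y1}
Estimate \eqref{eq:near} holds with $Y_K\le K^{O(1)}$.
\end{claim}

\begin{proof}[\textbf{Proof}]
Fix a near triple with $K/2<k\le K$. Let $\theta_1,\dots,\theta_M$ be $1/H$-separated points with $|\widehat S(\theta_i)|>k^{-4}$. For suitable $\xi_i$ of modulus $1$, the function $w=|\sum\xi_i\be((b-a)\theta_i)|$ has $S(w)\ge Mk^{-4}$. By \eqref{eq:sieve} we have $\av w_4^4\le4M^3$, so \eqref{eq:basic} gives $M\le k^{O(1)}$.

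Thus $\{|\widehat S|>k^{-4}\}$ is covered by $K^{O(1)}$ arcs of length $2/H\le2^{-K/4}$. So are its preimages under multiplication by $j\le2^d$. Let $\cY_K$ cover all of these, for all the triples concerned, and apply \eqref{eq:fejer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gauge}(b)}]
We have $\Lambda(2^{-K/4})=L+O(1)$. By Claims~\ref{cl:R1} and~\ref{cl:Y1},
\[
(Y_K+R_K)h(2^{-K/4})\le\exp(-CL^{3/2}+O(L)).
\]
This is summable, so Proposition~\ref{prop:cover} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: A non-Liouville exceptional parameter}

Let $z\in\cE(\psi)$ be irrational and not Liouville. Constants may now depend on $z$. We write $X\lesssim Y$ for $X\le k^{O(1)}Y$, and we ignore finitely many levels whenever convenient. Keeping all numerators, we see from Lemmas~\ref{lem:bohr}(b) and~\ref{lem:full} that
\begin{equation}\label{eq:principle}
\text{no divergent family satisfies}\quad\sum_{\text{near triples},\ k\le N}S(B_z)\ll1+M_N^2.
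\end{equation}
We first use this to find a divergent family of a special shape.

For near triples, \eqref{eq:basic} gives $S(\tau(ab))\lesssim1$. So for any fixed $C$,
\begin{equation}\label{eq:tau}
\text{all but $2^{k+l}k^{-C}$ pairs in $\cP$ satisfy $\tau(ab)\lesssim1$.}
\end{equation}

\begin{lemma}\label{lem:inverse}
Suppose that $|\widehat S(jz)|>k^{-4}$ for a near triple with $k$ large and some $1\le j\le2^d$. Then there are $\rho\in\QQ_{>0}$ and $\sigma\in\{1,-1\}$ such that $\cA_k$ contains $\gtrsim2^k$ elements $\rho n^\sigma$ with $n\in\mathbb N$ and $n\lesssim2^k$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
\emph{Step 1.} We show that any $\cA\subset\cA_k$ whose elements occur as first entries of $\gtrsim2^{k+l}$ pairs of $\cP$ contains a \emph{cluster}. By this we mean $\gtrsim2^k$ elements $\rho u/v$, with $\rho$ fixed, $\gcd(u,v)=1$, $uv\lesssim2^k$ and $\tau(uv)\lesssim1$. (Compare the structure theorem in \cite{GW}.)

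By \eqref{eq:tau} we may use only pairs with $\tau(ab)\lesssim1$. By Cauchy--Schwarz, there are $\gtrsim2^{2k+l}$ configurations $(q,\tilde q,q')$ in which $(q,q')$ and $(\tilde q,q')$ are such pairs. Let $\rho$ be the integer whose exponent at each prime is the median of the three exponents. For any two entries $x,x'$ of the configuration, $\gcd(x,x')\mid\rho\mid\lcm(x,x')$. So these two entries determine $\rho$ up to $\tau(\hgt(x/x'))\lesssim1$ choices.

There are $O(Y\log(2+Y))$ rationals of height at most $Y$. Counting first $q,\tilde q,\rho$ and then $q'$, we see that at least half the configurations have $\hgt(q'/\rho)\gtrsim2^l$. Since
\[
\hgt(q/\rho)\hgt(q'/\rho)=ab\le2^{k+l},
\]
these have $\hgt(q/\rho)\lesssim2^k$ and $\tau(\hgt(q/\rho))\lesssim1$. Fixing the most frequent $\tilde q,q',\rho$ gives a cluster.

\emph{Step 2.} By hypothesis $|\sum_\cP\be(jz(b-a))|\gtrsim2^{k+l}$. Remove clusters from $\cA_k$ until the pairs that remain number less than half this modulus. There are $\lesssim1$ clusters, so the sum restricted to one of them still has modulus $\gtrsim2^{k+l}$.

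With the $\rho$ of this cluster, write $q=\rho u/v$ and $q'=\rho u'/v'$ in lowest terms. Then
\[
a=\frac{uv'}{g_1g_2},\qquad b=\frac{u'v}{g_1g_2},\qquad\text{where }g_1=\gcd(u,u'),\quad g_2=\gcd(v,v').
\]
Since $u'v'\mid abuv$, \eqref{eq:tau} lets us restrict to those $q'$ with $\tau(u'v')\lesssim1$. For each such $q'$, only $\lesssim2^k/G$ elements $q$ have $g_1g_2>G$. So we may also restrict to $g_1g_2\lesssim1$.

By the pigeonhole principle, fix $g_1,g_2$ and dyadic ranges $U,V,U',V'$ for $u,v,u',v'$, so that the sum still has modulus $\gtrsim2^{k+l}$. Then $\gtrsim2^k$ elements $q$ lie in these ranges, and
\[
UV\lesssim2^k,\qquad UV'\lesssim2^l,\qquad U'V\lesssim2^k.
\]
It is enough to prove that $\min(U,V)\lesssim1$, for then we can fix $u$ or $v$.

\emph{Step 3.} Fix the $u,v'$ that give the largest contribution. The gcd conditions now constrain $u'$ and $v$ separately. The condition on $D$ confines $u'v$ to an interval $I$, and it excludes $q=q'$ automatically. So, with $\theta=jz/(g_1g_2)$ and some coefficients $\alpha,\beta$ of modulus at most $1$,
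\[
\Bigl|\sum_{u'v\in I}\alpha(u')\beta(v)\be(\theta u'v)\Bigr|\gtrsim2^k\gtrsim U'V.
\]
In particular $U'V\gtrsim2^k$, and so $U\lesssim U'$. Cauchy--Schwarz in $u'$ gives
\[
\sum_{0\le\nu<V}\min(U',\norm{\nu\theta}^{-1})\gtrsim U'V.
\]
Hence $\gtrsim V$ of these $\nu$ satisfy $\norm{\nu\theta}\lesssim1/U'$. Either $V\lesssim1$, or two of them differ by some $1\le\nu_0\lesssim1$. In the second case $\norm{\nu_0jz}\lesssim1/U'$. As $z$ is not Liouville, $\norm{\nu_0jz}\gtrsim1$. So $U\lesssim U'\lesssim1$.
\end{proof}

Start with a divergent family. From each $\cA_k$, remove sets as in the conclusion of Lemma~\ref{lem:inverse} until none is left. By that lemma, \eqref{eq:fejer} and \eqref{eq:principle}, the remaining family is not divergent. So the removed elements of one sign $\sigma$ form a divergent family, made of $\lesssim1$ such sets at level $k$.

Take $C$ large and discard at most $2^kk^{-2}$ more elements from each level. We obtain sets $\cR_k\subset\QQ_{>0}$ with $\#\cR_k\le k^C$, and for each $q\in\cA_k$ a fixed representation
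\begin{equation}\label{eq:shape}
\begin{gathered}
q=\rho n^\sigma,\qquad\rho\in\cR_k,\qquad 2^kk^{-C}\le n\le2^kk^C,\\
\tau(n)\le k^C,\qquad p^2\nmid n\text{ for all primes }p>k^C.
\end{gathered}
\end{equation}
We write $q'=\rho'n'^\sigma$ in the same way. By thinning the family, we may also assume that $\sum_{K/2<k\le K}\mu_k\le1$ for every $K$. Thus $M_K\ll L$.

\begin{lemma}\label{lem:energy}
In a family satisfying \eqref{eq:shape}, the set $\cP$ of any near triple has a subset $\cP'$, omitting at most $2^{k+l-d}k^{-10}$ pairs, with the following properties. On $\cP'$ we have $\omega(ab)\ge\omega(n)+\omega(n')-o(\log k)$. For every $w\ge0$, the contribution of $\cP'$ to $S(w)$ is at most $k^{o(1)}\sqrt{\mu_k\mu_l}\,\av w_2$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By \eqref{eq:tau} we may assume $\tau(ab)\lesssim1$. The integer $\Delta=\hgt(\rho'/\rho)$ divides $abnn'$, so $\tau(\Delta)\lesssim1$. Put $g_1=\gcd(n,\Delta n')$ and $g_2=\gcd(n',\Delta n)$. For fixed $\rho,\rho',n'$, only $\lesssim2^k/G$ values of $n$ have $g_1>G$, and similarly for $g_2$. So we may take $\cP'$ to be the set of pairs with $\tau(ab),g_1,g_2\lesssim1$.

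Let $m=n/g_1$ and $m'=n'/g_2$. Since $b/a=(\rho'/\rho)(n'/n)^\sigma$, we have $m\mid a$ and $m'\mid b$ if $\sigma=1$, and $m\mid b$ and $m'\mid a$ if $\sigma=-1$. This proves the assertion about $\omega$, because $\omega(g_1),\omega(g_2)=o(\log k)$.

Write $q=cm^\sigma$ and $q'=c'm'^\sigma$. The rationals $c=\rho g_1^\sigma$ and $c'=\rho'g_2^\sigma$ take $\lesssim1$ values, and $\hgt(c'/c)=ab/(mm')\lesssim1$. Let $N_m$ be the number of $c$ that occur with $m$, and define $N'_{m'}$ likewise. Let $W_{m,m'}$ be the sum of $w(a,b)^2$ over the $(a,b)$ that occur with $m,m'$.

For fixed $m,m'$, the pair $(a,b)$ corresponds bijectively to $c'/c$. Apply Proposition~\ref{prop:ratio}(a) in the variables $c,c'$, with $\eps$ fixed. The kernel is at least $k^{-o(1)}$ by the divisor bound, and $\norm\cdot_t\le\norm\cdot_2$. We get
\begin{align*}
\sum_{\cP'}w&\le k^{O(\eps)+o(1)}\sum_{m,m'}(N_mN'_{m'}W_{m,m'})^{1/2}\\
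&\le k^{O(\eps)+o(1)}\Bigl(\sum_mN_m\sum_{m'}N'_{m'}\sum_{m,m'}W_{m,m'}\Bigr)^{1/2}.
\end{align*}
An integer $x$ with $\tau(x)\lesssim1$ has only $k^{o(1)}$ divisors of size $\lesssim1$. Indeed $\omega(x)\ll\log k$, so for any fixed $\eta>0$ their number is at most $k^{O(\eta)}\prod_{p\mid x}(1-p^{-\eta})^{-1}=k^{O(\eta)+o(1)}$. Apply this to $n$, $n'$, $a$ and $b$. The three sums are then at most $k^{o(1)}$ times $\#\cA_k$, $\#\cA_l$ and $\sum w^2$, respectively. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

Fix $\lambda>e$.

\begin{claim}
We may assume that $\omega(n)\le\lambda\log k$ in \eqref{eq:shape}.
\end{claim}

\begin{proof}[\textbf{Proof}]
Apply Lemma~\ref{lem:energy} to the subfamily on which $\omega(n)>\lambda\log k$, with $w=\lambda^{\omega(ab)/2}$. On $\cP'$ we have $w^2\ge k^{-o(1)}(kl)^{\lambda\log\lambda}$. Also $\av w_2^2\ll(kl)^{\lambda-1}$, by the standard bound $\sum_{a\le Y}\lambda^{\omega(a)}\ll Y(\log2Y)^{\lambda-1}$. With $c=\lambda\log\lambda-\lambda>0$, every near triple therefore satisfies
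\[
S(1)\le k^{o(1)}\sqrt{\mu_k\mu_l}\,(kl)^{-(1+c)/2}+k^{-10}.
\]
There are $O(\log k)$ values of $d$. By Cauchy--Schwarz, the sum over $k\le N$ is $O(1+M_N)$. So this subfamily is not divergent, by \eqref{eq:principle}, and we delete it.
\end{proof}

We now apply Proposition~\ref{prop:cover} to the family that remains.

\begin{claim}\label{cl:Y2}
Estimate \eqref{eq:near} holds with $Y_K\le K^{4.1+o(1)}$.
\end{claim}

\begin{proof}[\textbf{Proof}]
Consider the near triples with $K/2<k\le K$. Over these, $\sum\sqrt{\mu_k\mu_l}\ll LKM_K\le K^{1+o(1)}$.

First take those with $2^d>K^{2.1}$. By Lemma~\ref{lem:bohr}(a) we have $\beta\le K^{-2.05}$, unless $y$ is within $2^{-K/3}$ of a fraction with denominator at most $K^{2.05}$. Put these $O(K^{4.1})$ arcs into $\cY_K$. For other $y$, Lemma~\ref{lem:energy} shows that these triples contribute at most $K^{1-1.025+o(1)}\ll L^{-2}$.

For the triples with $2^d\le K^{2.1}$, let $G(y)$ be the sum of the last terms in \eqref{eq:fejer}. Take any set of at most $K^5$ points $\theta_i$ that are $2^{-K/3}$-separated. Lemma~\ref{lem:energy}, \eqref{eq:sieve} and duality give
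\[
\Bigl(\sum_i|\widehat S(\theta_i)|^2\Bigr)^{1/2}\le K^{o(1)}\sqrt{\mu_k\mu_l}+K^{-5}.
\]
Let $x_1,\dots,x_M$ be $2^{-K/3}$-separated, with $M\le K^5$. For each $j$, an arc of length $2^{1-K/3}$ contains $jx_i$ for at most $3j$ indices $i$. So the points $jx_i$ split into at most $3j$ separated sets. By Minkowski's inequality,
\[
\Bigl(\sum_iG(x_i)^2\Bigr)^{1/2}\le K^{1.05}K^{1+o(1)}.
\]
Hence a $2^{-K/3}$-separated subset of $\{G>L^{-2}\}$ has at most $K^{4.1+o(1)}$ points. Cover $\{G>L^{-2}\}$ by that many arcs and add them to $\cY_K$.
\end{proof}

\begin{claim}\label{cl:R2}
There are rules for which $R_K\le K^{2F(\lambda)+o(1)}$.
\end{claim}

\begin{proof}[\textbf{Proof}]
\emph{Step 1: the rule.} Let $\cS$ consist of the primes up to $K^C$, together with the prime factors of those numbers $\hgt(\rho'/\rho)$, with $\rho,\rho'\in\bigcup_{k\le K}\cR_k$, that are at most $2^{5K}$. Then $\#\cS\le K^{O(1)}$, and so $\sum_{p\in\cS}1/p\ll\log L$. Put $L_q=\sum_{p\mid q,\,p\le2^K}1/p$.

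Call a divisor of $q$ admissible if it has at most $L_q+L^{2/3}$ distinct prime factors up to $2^K$, and at most $\sqrt L$ prime factors in $\cS$, counted with multiplicity. By the inequalities of Chebyshev and Markov, $\gcd(m,q)$ is admissible with probability $1-o(1)$. So this is a rule.

Put $\vartheta=\lambda/(\lambda+1)$, so that $F(\lambda)=-\log(1-\vartheta)-\lambda\log\vartheta$. Consider a pair counted in $\Gamma_K(Q)$. Among the primes $p\le2^K$ with $p\mid g$ and $p\nmid Qab$, let $\xi$ count those dividing a random integer coprime to $Q$. Let $L'\le L+O(1)$ be the mean of $\xi$. Since $Qab\le2^{3K}$, we have $L_q,L_{q'}\le L'+O(\log L)$. The event defining $\pi_Q$ therefore implies
\[
\xi+\omega(ab)/2\le L'+o(L).
\]
The mean of $(1-\vartheta)^\xi$ is at most $e^{-\vartheta L'}$, and $-\vartheta-\log(1-\vartheta)>0$. So Markov's inequality gives
\begin{equation}\label{eq:pi}
\pi_Q(q,q')\le K^{-\vartheta-\log(1-\vartheta)+o(1)}(1-\vartheta)^{\omega(ab)/2}.
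\end{equation}

\emph{Step 2: a product inequality.} Sort the $q$ of level at most $K$ into classes, according to the part of $\rho$ supported on primes outside $\cS$. Both members of a pair lie in the same class, because $\hgt(\rho'/\rho)\le abnn'\le2^{5K}$. Within a class, $q$ is determined by the following coordinates: the $\cS$-part of $q$, and the exponent, $0$ or $1$, of each $p\notin\cS$ in $n$. The ratio $q'/q$ corresponds bijectively to the difference of the coordinates. We choose a kernel for each coordinate, with $s=t=2$.

As $\omega(n)\ll L$, the $\cS$-parts lie in a set of size $\exp(O(L^2))$. Take the kernel of Proposition~\ref{prop:ratio}(a) with $\eps=L^{-2}$, restricted to this set. By H\"older's inequality it has bound $O(1)$ for $s=t=2$. If $\pi_Q(q,q')>0$, then $ab$ has at most $2\sqrt L$ prime factors in $\cS$, and this kernel is at least $K^{-o(1)}$.

For $p\notin\cS$, take $\Theta(0,0)=1$, $\Theta(1,1)=\vartheta$ and $\Theta(0,1)=\Theta(1,0)=\sqrt{1-\vartheta}$. This has bound $1$, by Cauchy--Schwarz and the inequality
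\[
(f_0f_0'+\vartheta f_1f_1')^2+(1-\vartheta)\bigl((f_0f_1')^2+(f_1f_0')^2\bigr)\le\norm f_2^2\norm{f'}_2^2.
\]
Since $\omega(n),\omega(n')\le\lambda L$ and $\vartheta>1/2$, the product of these kernels over $p\notin\cS$ is at least
\[
\vartheta^{\lambda L}\Bigl(\frac{1-\vartheta}\vartheta\Bigr)^{\omega(ab)/2}.
\]

Let $\cQ$ be a finite set of moduli. Apply Lemma~\ref{lem:tensor} in each class, with $f=f'=2^{-k/2}$ on $\cA_k$ and
\[
w(b/a)=\frac{\vartheta^{\omega(ab)/2}}{\sqrt{ab}}\,\#\{Q\in\cQ:Q\mid b-a\}\qquad(a\ne b,\ \ a,b\le2^K).
\]
On $\cP$ we have $2^{d-k-l}\le f(q)f(q')/\sqrt{ab}$. The values of $\norm f_2^2$ over the classes add up to $M_K\ll L$. Together with \eqref{eq:pi}, this gives
\begin{equation}\label{eq:res}
\sum_{Q\in\cQ}\Gamma_K(Q)\le K^{F(\lambda)-\vartheta+o(1)}\Bigl(\sum_{Q,Q'\in\cQ}\Xi(\lcm(Q,Q'))\Bigr)^{1/2}.
\end{equation}
Here $\Xi(R)$ is the sum of $\vartheta^{\omega(ab)}/(ab)$ over distinct coprime $a,b\le2^K$ with $R\mid b-a$.

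\emph{Step 3: counting.} Trivially $\Xi(R)\ll K^2/R$. Applying \eqref{eq:res} to a single modulus shows that every resonant $Q$ is at most $K^{O(1)}$.

Now let $R\le K^{O(1)}$, and by symmetry take $a<b$ in $\Xi(R)$. Necessarily $\gcd(a,R)=1$. For fixed $a$, the sum of $\vartheta^{\omega(b)}/b$ over $b\le2R^2$ is $O(\log(2R)/R)$. The sum over larger $b$ is $O(K^\vartheta/\varphi(R))$, by \eqref{eq:shiu}. Also $\sum_a\vartheta^{\omega(a)}/a\ll K^\vartheta$. Hence $\Xi(R)\le K^{2\vartheta+o(1)}/R$.

If there are $M\ge1$ resonant integers in $[X,2X)$, then \eqref{eq:res} and \eqref{eq:BS} give
\[
ML^{-2}\le K^{F(\lambda)+o(1)}(M/X)^{1/2}.
\]
So $MX\le K^{2F(\lambda)+o(1)}$. There are only $O(L)$ dyadic values of $X$ to consider.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
We have $2F(\lambda)>\kappa>4.1$. So Claims~\ref{cl:Y2} and~\ref{cl:R2} give
\[
(Y_K+R_K)h_s(2^{-K/4})\le K^{2F(\lambda)-s+o(1)}.
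\]
For $s>2F(\lambda)$ this is summable over powers of $2$. By Proposition~\ref{prop:cover}, $\dimlog\cE(\psi)\le2F(\lambda)$. Let $\lambda$ decrease to $e$.
\end{proof}

\end{document}
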